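\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[hmargin=2cm,vmargin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\sm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\def\CC{\mathbb{C}}
\def\GG{\mathbb{G}}
\def\HH{\mathbb{H}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\Tw{\mathrm{Tw}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

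\begin{document}

\title[Algebraic independence in the Zagier duality]{Algebraic independence in the Zagier duality for generic Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{Keywords: Zagier duality, Eichler integral, Poincar\'e series, algebraic independence}

\begin{abstract}
The Poincar\'e series of a Fuchsian group and the mock modular forms dual to them satisfy three kinds of relations: the Zagier duality, a hermitian symmetry of the shadows, and quadratic relations among critical $L$-values. Their coefficients are expected to be transcendental in general, but even irrationality is unknown in weight $12$ on $\SL_2(\ZZ)$. We determine all algebraic relations among these coefficients and critical values, in all even weights at least $4$ simultaneously, for almost every torsion-free Fuchsian group of genus $g$ with $\nu\geq1$ cusps, $2g+\nu\geq5$. Apart from the classical linear relations, there are only the three above. This is a generic form of the period conjecture for Eichler cohomology. It implies that on such a group every non-modular mock modular form of even weight $-k<0$, with cuspidal shadow and a pole only at infinity, has at least $\dim S_{k+2}+1$ algebraically independent coefficients. The proof combines Dehn twists with the degeneration of the uniformizing differential equation at a node.
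\end{abstract}

\maketitle

\section{Introduction} \label{section1}

In his work on traces of singular moduli, Zagier \cite{Zag} found two families of modular forms whose coefficients are, up to sign, the rows and the columns of a single matrix of integers. The same duality occurs in integer weights \cite{AKN,DJ}. Guerzhoy \cite{Gue} called such a matrix a \emph{grid}, and constructed one in each even weight on $\SL_2(\ZZ)$ by allowing one of the families to be mock modular.

When there are cusp forms, the entries of Guerzhoy's grid are much less well understood. In weights $12$ and $-10$, the two forms with a simple pole are
\begin{align*}
P_1(\tau)&=q^{-1}+\alpha q+(47709536-24\alpha)q^2+(39862705122+252\alpha)q^3+\cdots,\\
G_1^+(\tau)&=q^{-1}-\frac{65520}{691}-\alpha q-\frac{47709536-24\alpha}{2^{11}}q^2-\cdots,
\end{align*}
where $q=e^{2\pi i\tau}$ and $\alpha=1842.8947\ldots$. Ono \cite{Ono} conjectured that $\alpha$ is irrational, and this is open. Bruinier, Ono and Rhoades \cite{BOR} proved that the analogous coefficients are algebraic when the shadow has complex multiplication, and they are expected to be transcendental otherwise. Brown \cite{Bro} in level one, and Fonseca \cite{Fon} for $\Gamma_0(N)$, expressed them through periods, quasi-periods and their complex conjugates. So the question is a case of Grothendieck's period conjecture, for motives which in weight greater than $2$ lie outside the transcendence theory of abelian varieties.

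Choi and Lim \cite{CL} constructed the grid for every $H$-group, that is, every cofinite Fuchsian group with a cusp. Besides the duality, they obtained a hermitian symmetry of the non-holomorphic parts and quadratic relations involving critical $L$-values. Bilinear relations for periods go back to Eichler \cite{Eic}; see also \cite{BGKO}.

We prove here that for a generic group this list of relations is complete. In particular we obtain the expected transcendence, in the strongest possible form and in all even weights at least $4$, for almost all groups. We do not settle the question for any congruence group.

We need some notation. Let $\Gamma\subset\PSL_2(\RR)$ be a torsion-free $H$-group of genus $g$ with $\nu\geq1$ cusps, normalized so that the stabilizer of $\infty$ is generated by $T=\sm1&1\\0&1\esm$. Throughout the paper we assume that
\[2g+\nu\geq5.\]
The marked normalized groups of type $(g,\nu)$ form a connected real analytic manifold $\mc T$ of dimension $n_0=6g-5+2\nu$. It is the product of Teichm\"uller space and the line of real translations. A property holds for \emph{very general} $\Gamma$ if it holds outside a countable union of proper real analytic subsets of $\mc T$. Such a union is meager and has measure zero.

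Let $k=2r\geq2$ be even, and put
\[d=d_k=\dim S_{k+2}(\Gamma)=(k+1)(g-1)+r\nu.\]
The numbers $d_k$ are strictly increasing, and $d_2\geq2$. We often drop the index $k$. For $n\in\ZZ$ let
\[P_n=\sum_{\gamma\in\langle T\rangle\backslash\Gamma}q^{-n}|_{k+2}\gamma.\]
For $m\geq1$ let $G_m$ be the harmonic weak Maass form of weight $-k$ with cuspidal shadow whose only principal part is $q^{-m}$ at $\infty$. With $v=\im\tau$, write
\[G_m(\tau)=q^{-m}+\sum_{n\geq0}b^+_k(m,n)q^n+\sum_{n\geq1}b^-_k(m,n)\frac{\Gamma(k+1,4\pi nv)}{k!}q^{-n}.\]
Let $D=q\,d/dq$, and let $\xi_{-k}$ be the shadow operator. By \cite[Theorem 1.2 and Corollary 1.4]{CL}, we have $D^{k+1}G_m=-m^{k+1}P_m$ and $\xi_{-k}G_m=(4\pi m)^{k+1}P_{-m}/k!$, and
\begin{equation}\label{grid}
P_n=q^{-n}-\sum_{m\geq1}b^+(m,n)q^m\quad(n\geq0),\qquad P_{-n}=-\sum_{m\geq1}b^-(m,n)q^m\quad(n\geq1).
\end{equation}
For $m,n\geq1$, the duality and the hermitian symmetry take the form
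\begin{equation}\label{symmetry}
n^{k+1}b^+(m,n)=m^{k+1}b^+(n,m),\qquad n^{k+1}b^-(m,n)=m^{k+1}\overline{b^-(n,m)}.
\end{equation}

For a generic group, independence over $\QQ$ is not the right question. We use a field containing all the data which, for a congruence group, would be algebraic. For very general $\Gamma$ and each $m\geq-d_k$, there is a unique weakly holomorphic form of weight $k+2$,
\[f_{k,m}=q^{-m}+O(q^{d_k+1}),\]
which vanishes at the other cusps (Lemma \ref{weierstrass}). We call these the \emph{reduced forms}. For $\SL_2(\ZZ)$ they are the integral basis of Duke and Jenkins \cite{DJ}.

\begin{dfn}
Let $K_\Gamma$ be the field generated over $\QQ(i,\pi)$ by the matrix entries of $\Gamma$, the Fourier coefficients of all the $f_{k,m}$, and their complex conjugates.
\end{dfn}

Comparing the first coefficients in (\ref{grid}) gives the linear relations
\begin{equation}\label{reduce}
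P_n=f_n-\sum_{l=1}^db^+(l,n)f_{-l},\qquad P_{-n}=-\sum_{l=1}^db^-(l,n)f_{-l}.
\end{equation}
By (\ref{symmetry}) and (\ref{reduce}), every $b_k^\pm(m,n)$ is a $K_\Gamma$-linear combination of $1$ and the $2d_k^2+3d_k$ real numbers
\begin{equation}\label{list}
\begin{aligned}
&\re b_k^+(m,n),\ \im b_k^+(m,n)&&(1\leq m\leq d_k,\ 0\leq n\leq m),\\
&\re b_k^-(m,n)&&(1\leq n\leq m\leq d_k),\\
&\im b_k^-(m,n)&&(1\leq n<m\leq d_k).
\end{aligned}
\end{equation}
Our first theorem says that no further relation exists, either in one weight or between different weights.

\begin{thm}\label{main1}
For very general $\Gamma\in\mc T$, the numbers (\ref{list}) for $k=2,4,6,\dots$, taken all together, are algebraically independent over $K_\Gamma$.
\end{thm}

\begin{rmk}\
\begin{enumerate}
\item The space $\mc T$ has finite dimension, while the list (\ref{list}) is infinite. Moreover $K_\Gamma$ already contains a system of coordinates on $\mc T$. So the theorem cannot be obtained by counting parameters.
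\item Of the excluded types, $(0,3)$ has no moduli, and every surface of type $(0,4)$, $(1,1)$ or $(1,2)$ has a nontrivial automorphism. Some exclusion is necessary. In type $(1,1)$ the map $\tau\mapsto\tau+\frac12$ normalizes $\Gamma$, so $b^\pm(m,n)=0$ whenever $m+n$ is odd.
\end{enumerate}
\end{rmk}

Theorem \ref{main1} gives the generic form of the expectation that non-modular mock modular forms have transcendental coefficients.

\begin{cor}\label{main2}
Let $\Gamma$ be very general. Let $G$ be a harmonic weak Maass form of even weight $-k<0$, with nonzero cuspidal shadow and no principal part away from $\infty$. Then the coefficients of its holomorphic part $G^+$ generate a field of transcendence degree at least $d_k+1$ over $K_\Gamma$. If the principal part has coefficients in $K_\Gamma$, then the coefficients of $1,q,\dots,q^{d_k}$ form a transcendence basis.
\end{cor}

We turn to $L$-functions. For $m\neq0$ let $F_m=q^{-m}+O(q^{d+1})$ be the Eichler integral with $D^{k+1}F_m=-m^{k+1}f_m$, and let $F_0=1$. The period polynomials
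\[u_m(\gamma)=u_{k,m}(\gamma)=F_m|_{-k}\gamma^{-1}-F_m\qquad(\gamma\in\Gamma)\]
have degree at most $k$. Suppose that $m\neq0$ and $\gamma\infty\neq\infty$. Up to nonzero factors in $\QQ(i,\pi)$, the Taylor coefficients of $u_m(\gamma)$ at $\gamma\infty$ are the critical values, at $s=1,\dots,k+1$, of the $L$-function of $f_m$ twisted by $n\mapsto e^{2\pi in\gamma\infty}$ (see \cite{BFK} and \cite[Theorem 3.2]{CL}). It suffices to consider $|m|\leq d$, since the other $u_m$ are $K_\Gamma$-linear combinations of these (Proposition \ref{bilinear}).

The critical values satisfy the linear Eichler--Shimura relations. These say that $u_m$ lies in the space $W_k$ of parabolic cocycles vanishing on $T$, which has dimension $2d_k+1$. They also satisfy the quadratic relations
\begin{equation}\label{quadratic}
\{u_m,u_n\}=\frac{(2\pi im)^{k+1}}{k!}\,\delta_{m,-n}\qquad(|m|,|n|\leq d),
\end{equation}
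where $\{\ ,\ \}$ is the cup product. Both $W_k$ and the cup product are defined over $K_\Gamma$. Let $\mc P_k\subset W_k^{2d}$ be the variety of tuples, indexed by $0<|m|\leq d$, which satisfy (\ref{quadratic}). It is a principal homogeneous space for $\CC^{2d}\rtimes\mathrm{Sp}_{2d}(\CC)$, so it is smooth and irreducible of dimension $2d^2+3d$.

\begin{thm}\label{main3}
Let $\Gamma$ be very general, and let $\mc K$ be a finite set of positive even integers. Then $\big((u_{k,m})_m,(\overline{u_{k,m}})_m\big)_{k\in\mc K}$ is a generic point over $K_\Gamma$ of $\prod_{k\in\mc K}\mc P_k\times\overline{\mc P_k}$. In other words, every algebraic relation over $K_\Gamma$ among these critical values and their complex conjugates follows from the Eichler--Shimura relations, the relations (\ref{quadratic}), and their conjugates. The transcendence degree is
\[\sum_{k\in\mc K}(4d_k^2+6d_k).\]
In particular, the twisted critical values of any nonzero cusp form of weight $k+2$ with coefficients in $K_\Gamma$ generate a field of transcendence degree $2d_k+1$ over $K_\Gamma$.
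\end{thm}

\begin{exa}
Let $\Gamma$ uniformize a very general sphere with five punctures, and take weight $4$, so that $d=2$. The coefficients of $q$ and $q^2$ in $P_{-2},\dots,P_2$ give twenty real numbers. They satisfy the six real linear relations in (\ref{symmetry}), and the remaining fourteen are algebraically independent. The cusp form $f_{-1}=q+O(q^3)$ has five algebraically independent critical values. By contrast, Manin \cite{Man} showed that the critical values of a Hecke eigenform on $\SL_2(\ZZ)$ are governed by two periods.
\end{exa}

The proof has two halves. In the first we change the marking of $\Gamma$ by Dehn twists. This fixes all Fourier coefficients but moves the periods, and the Zariski closure of an orbit contains enough transvections to fill out $\prod\mc P_k$. Passing from the powers of a twist to a continuous group is a device of Goldman \cite{Gol}; for Zariski density on character varieties see \cite{KPS,CaL}. The use of transvections is modeled on the theory of vanishing cycles \cite[\S4.4]{Del}. The main point is that \emph{simple} closed geodesics span Eichler homology. For all closed geodesics this is due to Katok \cite{Kat} and Goldman--Millson \cite{GM}. For simple ones, the closest result we know is the infinitesimal simple length rigidity of Bridgeman, Canary and Labourie \cite{BCL} on closed surfaces of genus at least $3$. Our argument is different: we let the width of the cusp tend to zero.

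The first half says nothing about the numbers (\ref{list}), because they do not depend on the marking. In the second half we pinch a geodesic of length $\ell$. The plumbing parameter has size $e^{-2\pi^2/\ell}$, so no convergent power series can relate it to $\ell$. (Such exponentially small terms are computed for the Weil--Petersson metric in \cite{HMN}.) We deduce that an algebraic relation remains true when the surface is twisted and its complex conjugate is held fixed. This produces the same transvections acting on one side only.

Section \ref{section2} expresses the grid through periods. Sections \ref{section3} and \ref{section4} contain the two halves of the argument, and section \ref{section5} derives Theorem \ref{main3}, Theorem \ref{main1} and Corollary \ref{main2} from them.

\section{Eichler integrals} \label{section2}

This section collects the cohomological facts we need and relates the coefficients $b^\pm(m,n)$ to the cocycles $u_m$.

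\subsection{Eichler cohomology} \label{section2.1}
Let $\Sigma$ be a compact oriented surface of genus $g$ with $\nu$ boundary circles, with a base point on the last circle $\partial_\nu\Sigma$. Its fundamental group is
\[\Pi=\Big\langle a_1,b_1,\dots,a_g,b_g,p_1,\dots,p_\nu\ \Big|\ \prod_i[a_i,b_i]\prod_jp_j=1\Big\rangle.\]
Put $p=p_\nu$. A point of $\mc T$ is an isomorphism $\rho:\Pi\to\Gamma$, induced by a marking, with $\rho(p)=T$. Since $\Pi$ is free, we can lift $\rho$ continuously to $\SL_2(\RR)$ when convenient.

Let $\mc R$ be the variety of homomorphisms $\rho:\Pi\to\PSL_2(\CC)$ with $\rho(p)=T$ and all $\rho(p_j)$ parabolic. Along $\mc T$ it is smooth of dimension $n_0$, and $\mc T$ is open in its real locus. Let $\mc M$ be the field of germs along $\mc T$ of meromorphic functions on $\mc R$. We regard its elements as functions on $\mc T$. Then $\mc M$ is stable under complex conjugation.

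Let $V=V_k$ be the space of polynomials in $X$ of degree at most $k$, with the action $\gamma P=P|_{-k}\gamma^{-1}$. It has an invariant symmetric form characterized by $\langle P,(X-\tau)^k\rangle=P(\tau)$. The space $W=W_k(\rho)$ consists of the cocycles $u:\Pi\to V$ with $u(p)=0$ and $u(p_j)\in(\rho(p_j)-1)V$ for all $j$. It contains the coboundary $e=u_0$ of the polynomial $1$. The quotient $W/\CC e$ is the parabolic cohomology. It has dimension $2d$, and the cup product on it is symplectic. The space $W_2(\rho)$ is the tangent space of $\mc R$ at $\rho$.

Let $\mf g_k$ be the Lie algebra of endomorphisms of $W_k$ which kill $e$ and are skew for $\{\ ,\ \}$. It is spanned by the maps
\[x\cdot y:\ u\longmapsto\{u,x\}y+\{u,y\}x\qquad(x,y\in W_k).\]
It is an extension of $\mf{sp}_{2d}$ by its standard representation, and has dimension $2d^2+3d$.

For $\gamma=\sm a&b\\c&d\esm\in\SL_2(\CC)$ put $Q_\gamma=cX^2+(d-a)X-b$. Then $Q_\gamma^r\in V$ is fixed by $\gamma$, and
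\[M(x,\gamma)=\langle x,Q_\gamma^r\rangle\]
is a class function on $V\rtimes\SL_2(\CC)$. For $\gamma\in\Pi$ we get a linear form $M_\gamma(u)=M(u(\gamma),\rho(\gamma))$ on $H^1(\Sigma;V)$, which depends only on the free homotopy class of $\gamma$. By Poincar\'e duality,
\[M_\gamma(u)=\{u,c_\gamma\}\quad\text{for a unique }c_\gamma\in H^1(\Sigma,\partial\Sigma;V).\]
The space $W$ is the image of $H^1(\Sigma,\partial\Sigma;V)$ in $H^1(\Sigma,\partial_\nu\Sigma;V)$. We also write $c_\gamma$ for the image in $W$. This image is zero if $\gamma$ is conjugate to $p_j$ with $j<\nu$.

\subsection{Reduced forms} \label{section2.2}

\begin{lem}\label{weierstrass}
Outside a proper analytic subset of $\mc T$, no nonzero cusp form of weight $k+2$ is $O(q^{d+1})$. There the reduced forms $f_{k,m}$ exist and are unique.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{weierstrass}]
Let $\omega$ be the canonical bundle of the compactification of $\Gamma\backslash\HH$, and let $Z'$ be the divisor of cusps other than $\infty$. Put $\mc L=\omega^{r+1}(rZ')$. Since $\deg\mc L-(2g-2)=r(2g-3+\nu)>0$, the Riemann--Roch theorem gives $h^0(\mc L)=d-r$. A cusp form which is $O(q^{d+1})$ is a section of $\mc L$ vanishing to order at least $d-r$ at $\infty$. If it is nonzero, then $\infty$ is one of the finitely many zeros of the Wronskian of $H^0(\mc L)$. We can move $\infty$ away from these while fixing the curve and $Z'$. The reduced forms are then obtained from the cusp forms and the $P_n$ by row reduction.
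\end{proof}

Uniformization depends real analytically on parameters \cite{AB}. Hence the Fourier coefficients of the $f_{k,m}$ and the coefficients of the polynomials $u_{k,m}(\rho(\gamma))$, $\gamma\in\Pi$, belong to $\mc M$ (see also section \ref{section4.1}).

For a holomorphic function $F$ on $\HH$, let $J_F(\tau)\in V$ be its Taylor polynomial of degree $k$ at $\tau$. Then $J_{\gamma F}(\gamma\tau)=\gamma J_F(\tau)$, and $J_F=F$ for $F\in V$. The next statement is a form of Eichler's bilinear relations.

\begin{prop}\label{bilinear}
With the appropriate sign convention for the cup product, the relations (\ref{quadratic}) hold. The $u_m$ with $|m|\leq d$ are a basis of $W$, and every other $u_m$ is a $K_\Gamma$-linear combination of them.
\end{prop}

\begin{proof}[\bf Proof of Proposition \ref{bilinear}]
Up to sign, $u_m$ is represented by the invariant holomorphic form $dJ_{F_m}=\frac1{k!}F_m^{(k+1)}(\tau)(X-\tau)^kd\tau$. This form has a single-valued primitive near each cusp: $J_{F_m}$ at $\infty$, and an exponentially decaying one at the others. Subtract the differentials of cut-offs of these primitives to get a form with compact support. Since the wedge product of two holomorphic forms vanishes, Stokes' theorem gives
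\[\{u_m,u_n\}=\int_i^{i+1}\langle J_{F_m},dJ_{F_n}\rangle=\frac{(2\pi i)^{k+1}}{k!}\int_i^{i+1}F_m\,D^{k+1}F_n\,d\tau.\]
This is (\ref{quadratic}). It shows that the $u_m$ with $0<|m|\leq d$ are independent modulo $e$.

For $m>d$, write $u_m=\sum_{|n|\leq d}x_nu_n$. Then $F_m-\sum x_nF_n$ is modular of weight $-k$ and holomorphic at the other cusps. By the residue theorem its product with $f_{-n}$ has no constant term. So $x_n$ is the constant term of $F_mf_{-n}$, which lies in $K_\Gamma$.
\end{proof}

\subsection{Supplementary functions} \label{section2.3}
Since $\Gamma$ is real, the conjugates $\bar u_m$, $|m|\leq d$, are a second basis of $W$. Let $S_k$ be the matrix expressing the $u_m$ in this basis. It depends only on $\Gamma$, and not on the marking. In the language of \cite{Bro,Fon} it is a single-valued period matrix. The following identity restates the relation between a cusp form and its supplementary function used in \cite{CL}.

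\begin{prop}\label{supplementary}
For $m\geq1$ we have
\begin{equation}\label{supp}
u_m+\sum_{n=0}^db^+(m,n)u_{-n}+\sum_{n=1}^db^-(m,n)\bar u_{-n}=0.
\end{equation}
The entries of $S_k$ lie in the field generated over $\QQ(i)$ by the numbers (\ref{list}).
\end{prop}

\begin{proof}[\bf Proof of Proposition \ref{supplementary}]
Put $F^\sharp(\tau)=\overline{J_F(\tau)(\bar\tau)}$. This operation commutes with the action of $\PSL_2(\RR)$ in weight $-k$, and on $V$ it conjugates the coefficients. So the cocycle of $F_{-n}^\sharp$ is $\bar u_{-n}$. Also $(q^n)^\sharp=\Gamma(k+1,4\pi nv)q^{-n}/k!$ for $n\geq1$. Since $D^{k+1}G_m=-m^{k+1}P_m$ and the shadow of $G_m$ is a cusp form, comparison of coefficients gives
\[G_m=F_m+\sum_{n=0}^db^+(m,n)F_{-n}+\sum_{n=1}^db^-(m,n)F_{-n}^\sharp.\]
The invariance of $G_m$ is now (\ref{supp}).

The matrix $(b^-(m,n))_{1\leq m,n\leq d}$ is invertible, because $u_{-d},\dots,u_d$ are independent. So (\ref{supp}) expresses $\bar u_{-1},\dots,\bar u_{-d}$ through the $u_m$, and its conjugate then does the same for $\bar u_1,\dots,\bar u_d$. This gives $S_k^{-1}$.
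\end{proof}

\section{Dehn twists} \label{section3}

From now on we fix a nonempty finite set $\mc K$ of positive even integers, and put
\[\mf g=\bigoplus_{k\in\mc K}\mf g_k,\qquad\GG=\Big(\bigoplus_{k\in\mc K}V_k^{2d_k}\Big)\rtimes\PSL_2(\CC).\]
We view $\GG$ as a group of matrices acting on $\bigoplus(V_k\oplus\CC^{2d_k})$. A homomorphism $\theta=(u,\rho):\Pi\to\GG$ is a representation $\rho$ together with a tuple $u$ of cocycles. For $\rho\in\mc T$, the cocycles $u_{k,m}$ with $0<|m|\leq d_k$ define such a homomorphism $\theta_\rho$. In this section we show that Dehn twists produce all of $\mf g$.

\subsection{Twisting} \label{section3.1}
By a \emph{curve} on $\Sigma$ we mean a simple closed curve which is neither contractible nor peripheral. A curve $\alpha$ presents $\Pi$ as an amalgam or an HNN extension over $\langle\alpha\rangle$. For $z$ commuting with $\theta(\alpha)$, let $\theta^z$ be the bending of $\theta$ by $z$ (see \cite{JM}). It agrees with $\theta$ on the piece containing the base point. In the separating case the other piece is conjugated by $z$, and in the nonseparating case the stable letter is multiplied by $z$.

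If $t_\alpha$ is the Dehn twist, then $\theta\circ t_\alpha^j=\theta^z$ with $z=\theta(\alpha)^j$. Bending by the translation $Q_{\rho(\alpha)}^r$ adds to a cocycle the Poincar\'e dual $c_\alpha$. We choose the common handedness of all twists so that the sign here is positive. Since $\rho$ and $\rho\circ t_\alpha$ have the same image,
\begin{equation}\label{equivariance}
\theta_{\rho\circ t_\alpha}=\theta_\rho\circ t_\alpha.
\end{equation}

Suppose that $\rho(\alpha)$ has translation length $\ell=\ell_\alpha>0$, and put $\lambda=e^{\ell/2}$. The Jordan decomposition of $\theta(\alpha)$ gives an algebraic homomorphism $z:\CC^*\times\CC\to\GG$ with $\theta(\alpha)^j=z(\lambda^j,j)$. The unipotent part of $\theta(\alpha)$ is the translation by the projection of $u(\alpha)$ to the fixed line of $\rho(\alpha)$. Therefore
\begin{equation}\label{jordan}
\theta\circ t_\alpha^j=\theta^{z(\lambda^j,j)},\qquad\theta^{z(1,J)}=(u+JN_\alpha u,\rho),\qquad N_\alpha u=\frac{M_\alpha(u)}{\langle Q_{\rho(\alpha)}^r,Q_{\rho(\alpha)}^r\rangle}\,c_\alpha.
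\end{equation}
The denominator is a nonzero constant times $(\tr^2\rho(\alpha)-4)^r$. Letting $N_\alpha$ act in all weights at once, we regard it as an element of $\mf g$.

We will often use the following fact. Since $\lambda>1$, a polynomial in $J$ whose coefficients are meromorphic at $\Lambda=\infty$, and which vanishes at $(\Lambda,J)=(\lambda^j,j)$ for all large $j$, is zero. This follows by comparing orders of growth. In particular these points are Zariski dense in $\CC^*\times\CC$.

For $s\in\CC$ put
\[\Tw^s\theta=\theta^{\exp(s\Log\theta(\alpha))},\]
with the principal logarithm. The eigenvalues of $\theta(\alpha)$ are integral powers of $e^\ell$. So this flow is defined and holomorphic whenever the complex length $\ell$ is near the real axis, including near $\ell=0$. It acts linearly on the cocycles, it takes $e$ to $e$, and $\overline{\Tw^s\theta}=\Tw^{\bar s}\bar\theta$. For real $s$ the induced flow on $\rho$ is a Fenchel--Nielsen twist, and preserves $\mc T$.

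For $\ell\neq0$ we have $\Tw^s\theta=\theta^{z(e^{s\ell/2},s)}$. Since $z(-1,0)=1$ in $\GG$,
\begin{equation}\label{imaginary}
\Tw^{2\pi i/\ell}(u,\rho)=\Big(u+\frac{2\pi i}{\ell}N_\alpha u,\ \rho\Big).
\end{equation}
The logarithm of $\gamma=\rho(\alpha)$ in $\mf{sl}_2$ is $\frac{\ell}{4\sinh\ell}(\tr\gamma)(\gamma-\gamma^{-1})$. Hence the velocity of the flow is
\begin{equation}\label{velocity}
\frac{\ell}{\sinh\ell}\,Y_\alpha+N_\alpha,
\end{equation}
where $Y_\alpha$ is a vector field whose coefficients are rational functions of $\theta$. It lies over a rational vector field on $\mc R$, whose value at $\rho\in\mc T$ is a nonzero multiple of $c_\alpha\in W_2(\rho)$.

\subsection{Simple closed curves} \label{section3.2}
Let $\gamma_0=a_1$ if $g\geq1$, and $\gamma_0=p_1$ if $g=0$. Then $p\gamma_0$ is represented by a curve. Let $\mc C$ be its orbit under the pure mapping class group. This group is generated by Dehn twists about curves \cite[Chapter 4]{FM}. For $g\geq1$, the set $\mc C$ consists of all nonseparating curves.

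\begin{prop}\label{span}
For $\rho$ outside a proper analytic subset of $\mc T$, the classes $c_\alpha$ with $\alpha\in\mc C$ span $W_k(\rho)$.
\end{prop}

\begin{proof}[\bf Proof of Proposition \ref{span}]
It is enough to find one $\rho\in\mc T$ for which every cocycle $u:\Pi\to V$ satisfying
\begin{equation}\label{vanish}
M_{\phi(p\gamma_0)}(u)=M_{\phi(\gamma_0)}(u)=0\quad\text{for all pure mapping classes }\phi
\end{equation}
is a coboundary. Indeed, by duality the $c_{\phi(p\gamma_0)}$ and $c_{\phi(\gamma_0)}$ then span $W$. If $g\geq1$ we have $\phi(\gamma_0)\in\mc C$, and if $g=0$ we have $c_{\phi(\gamma_0)}=0$ in $W$.

\emph{Step 1: an irreducible family containing a cusp of width zero.}
Lift the generators to $\SL_2$ so that the $p_j$ are unipotent. The relation of $\Pi$ becomes $ww'=\pm1$, with a sign which is constant on $\mc T$. Here $w=[a_1,b_1]$ if $g\geq1$, $w=p_1p_2$ if $g=0$, and $w'$ is the product of the remaining factors. Let $\mc V$ be the variety of solutions of this relation in $\SL_2(\CC)$ such that the $p_j$ with $j<\nu$ are nontrivial unipotents,
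\[\rho(p)=\sm1&\epsilon\\0&1\esm\quad\text{with }\epsilon\in\CC,\qquad\text{and}\quad\tr\rho(w')\neq\pm2.\]

We claim that $\mc V$ is irreducible. Project it to the irreducible variety of values of the generators in $w'$. A fiber is given by $\rho(w)=C$, and after conjugation $C=\mathrm{diag}(c,c^{-1})$ with $c\neq\pm1$.

If $g=0$, write $\rho(p_1)=1+\sm x&y\\z&-x\esm$. The fiber is given by $(c-c^{-1})x=\tr C-2$ and $yz=-x^2$. So it is an irreducible curve.

If $g\geq1$, the equation is $ABA^{-1}=CB$. The condition $\tr B=\tr CB$ says that $B_{22}=cB_{11}$. It defines the irreducible surface $cB_{11}^2-B_{12}B_{21}=1$, on which neither $B$ nor $CB$ is central. For each such $B$, the matrix $A$ runs through a coset of the centralizer of $B$. This coset has dimension one, and is irreducible for general $B$. Every component of the fiber has dimension at least $6-3$, so it dominates the surface. Thus the fiber is irreducible of dimension three.

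In both cases all fibers have the expected dimension. As $\mc V$ is locally cut out by three equations, each of its components dominates the base. So $\mc V$ is irreducible, of dimension $n_0+1$. The conjugates of the points of $\mc T$ by real diagonal matrices form a real manifold of the same dimension in $\mc V(\RR)$. They are therefore Zariski dense in $\mc V$.

Because $2g+\nu\geq5$, the word $w'$ contains either a commutator or at least two of the $p_j$ with $j<\nu$. So $\tr C$ is not constant on $\epsilon=0$, and we can take $\epsilon=0$ with $c$ not a root of unity. If $g\geq1$, choose $B$ with no zero entry; then $B$ and $C$ generate a Zariski dense subgroup of $\SL_2$. If $g=0$, the noncommuting unipotents $\rho(p_1)$ and $\rho(p_2)$ do so. We obtain $\rho_0\in\mc V$ with $\rho_0(p)=1$, with Zariski dense image, and with $\rho_0(\gamma_0)$ not central.

\emph{Step 2: a linear system on $\mc V$.}
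Let $\bar\Pi$ be the quotient of $\Pi$ by the normal closure of $p$. Push the last puncture along a loop \cite[Section 4.2]{FM}. For each element of $\bar\Pi$, this gives a pure mapping class $\phi$ which acts trivially on $\bar\Pi$ and satisfies $\phi(p)=\delta p\delta^{-1}$, where $\delta$ lifts the given element. Fix words for $\delta$ and $\phi(\gamma_0)$.

Over a point of $\mc V$, take as unknowns the values of $u$ on the generators other than $p$, and a vector $x\in V$. Put $u(p)=\epsilon x$, and evaluate $\theta=(u,\rho)$ on words in $V\rtimes\SL_2$. Impose the cocycle relation and, for all these $\phi$, the equations
\begin{equation}\label{system}
\epsilon^{-1}\Big[M\big(\theta(\delta p\delta^{-1})\,\theta(\phi(\gamma_0))\big)-M\big(\theta(\phi(\gamma_0))\big)\Big]=0.
\end{equation}
The bracket is a polynomial divisible by $\epsilon$. So this is a homogeneous linear system whose coefficients are regular on $\mc V$. For $\epsilon\neq0$, every cocycle satisfying (\ref{vanish}) is a solution. The coboundaries form a space of dimension $k+1$. By semicontinuity and Step 1, it remains to show that the solution space at $\rho_0$ has dimension at most $k+1$.

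\emph{Step 3: the solutions at $\rho_0$.}
A solution consists of an affine action $\theta$ of $\bar\Pi$ on $V$ and an element $Z=(x,\sm0&1\\0&0\esm)$ of the Lie algebra $V\rtimes\mf{sl}_2$. Define a linear form on this Lie algebra by
\[\psi(Z')=\frac{d}{d\epsilon}M\big(\exp(\epsilon Z')\,\theta(\gamma_0)\big)\Big|_{\epsilon=0}.\]
Its restriction to $V$ is $\langle\,\cdot\,,Q^r_{\rho_0(\gamma_0)}\rangle\neq0$. The equations (\ref{system}) say that $\psi$ vanishes on the span $\mf m$ of the vectors $\Ad(\theta(\delta))Z$, $\delta\in\bar\Pi$.

The space $\mf m$ is stable under the Zariski closure $H$ of the image of $\theta$, and $H$ maps onto $\SL_2$. Since $V$ is irreducible and not contained in $\mf m$, we have $\mf m\cap V=0$. Likewise $H\cap V$ is $0$ or $V$. If it were $V$, then $\Ad(y)Z-Z$ would be a nonzero element of $\mf m\cap V$ for a suitable $y\in V$. So $H\cong\SL_2$, and by complete reducibility $H$ has a fixed point in $V$.

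Conjugation by a translation preserves the system, so we may assume that this fixed point is $0$. Then $\psi$ vanishes on $\mf{sl}_2$, and the equations become $\langle\rho_0(\delta)x,Q^r_{\rho_0(\gamma_0)}\rangle=0$ for all $\delta$. Hence $x=0$. Every solution is thus obtained from the zero solution by conjugating with a translation, and the solution space has dimension at most $\dim V=k+1$.
\end{proof}

\subsection{Transvections} \label{section3.3}

\begin{prop}\label{lie}
For very general $\rho\in\mc T$, the elements $N_\alpha$, with $\alpha$ running through all curves, span $\mf g$ as a vector space.
\end{prop}

\begin{proof}[\bf Proof of Proposition \ref{lie}]
Let $\mf n$ be their span. Fix two curves $\alpha,\beta$, and put $\lambda=e^{\ell_\beta/2}$. Apply (\ref{jordan}) for $\beta$ to an arbitrary cocycle, evaluate $M$ on $\alpha$, and dualize. We find that
\[c_{t_\beta^j\alpha}=c(\lambda^j,j),\qquad c(1,J)=\exp(-JN_\beta)\,c_\alpha,\]
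for a regular map $c:\CC^*\times\CC\to W_k(\rho)$. Also $\tr\rho(t_\beta^j\alpha)$ is a Laurent polynomial in $\lambda^j$ whose value at $1$ is $\tr\rho(\alpha)$. Hence $N_{t_\beta^j\alpha}=N(\lambda^j,j)$ for a rational map $N$ with
\[N(1,J)=\exp(-JN_\beta)\,N_\alpha\exp(JN_\beta).\]
By Zariski density $N$ takes its values in $\mf n$. Differentiating in $J$, we see that $\mf n$ is a Lie algebra.

Next we show that $\mf n$ maps onto each $\mf g_k$. By Proposition \ref{span}, some $\alpha\in\mc C$ has $c_\alpha\notin\CC e$ for general $\rho$. As $\mc C$ is a single orbit, this holds for all $\alpha\in\mc C$ when $\rho$ is very general. Make $\mc C$ into a graph by joining $\alpha$ and $\alpha'$ when $\{c_\alpha,c_{\alpha'}\}\neq0$. Each connected component spans a nonzero subspace of the symplectic space $W/\CC e$. These subspaces are mutually orthogonal and together span it. So their sum is direct, and there are finitely many of them.

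For $\alpha\in\mc C$ and any $\beta$, the map $c$ modulo $e$ sends a Zariski dense set into the union of these subspaces. Its image is irreducible, so it lies in one of them. Thus $\alpha$ and $t_\beta^{\pm1}\alpha$ are in the same component, and the graph is connected.

The image of $\mf n$ in $\mf g_k$ contains every $c_\alpha\cdot c_\alpha$. If $\alpha,\gamma$ are adjacent, the bracket of $c_\alpha\cdot c_\alpha$ and $c_\gamma\cdot c_\gamma$ is a nonzero multiple of $c_\alpha\cdot c_\gamma$. If they are farther apart, let $\beta$ be a neighbor of $\gamma$ which is closer to $\alpha$. Then the bracket of $c_\alpha\cdot c_\beta$ and $c_\gamma\cdot c_\gamma$ is a nonzero multiple of $c_\alpha\cdot c_\gamma$. By induction on the distance, the image contains all $c_\alpha\cdot c_\gamma$ with $\alpha,\gamma\in\mc C$. By Proposition \ref{span} it is $\mf g_k$.

Finally, every nonzero quotient of $\mf g_k$ has $\mf{sp}_{2d_k}$ as its only simple quotient, and the $d_k$ are distinct. So $\mf g_k$ has no nonzero quotient in common with a sum of other $\mf g_{k'}$. Goursat's lemma and induction on the size of $\mc K$ give $\mf n=\mf g$.
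\end{proof}

\section{Degenerations} \label{section4}

In this section we study the relations satisfied by $S=(S_k)_{k\in\mc K}$. Fix a curve $\alpha$, and let $\Tw$ be its flow. Let $h=(h_1,\dots,h_a)$ be any finite list of Fourier coefficients of reduced forms, of arbitrary weights.

\subsection{Monodromy near a node} \label{section4.1}
Let $X_0$ be a stable $\nu$-pointed curve with one node, whose vanishing cycle is $\alpha$. Take a versal deformation of $X_0$ over a small polydisc, with the local equation $zw=t$ at the node. Let $\omega$ be the relative dualizing sheaf and $Z$ the divisor of marked points.

We consider projective connections on the fibers, given locally by equations $y''=\mc Qy$. Near a marked point with local parameter $\zeta$, we use the coordinate $\log\zeta$ and require $\mc Q$ to be holomorphic in $\zeta$ and zero at $\zeta=0$. Near the node we use the coordinate $\log z$ and require $\mc Q$ to be holomorphic in $(z,w)$. Locally such connections form a torsor under $\omega^2(Z)$. Since $\omega(Z)$ is ample on each fiber, duality gives
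\begin{equation}\label{h1}
H^1(\omega^{r+1}(rZ))=0\qquad(r\geq1)
\end{equation}
on all fibers. So the connections form a holomorphic affine bundle of rank $3g-3+\nu$ over the polydisc.

At the last marked point we also choose a projective coordinate
\[\tau=\frac1{2\pi i}\log\zeta+\tau_0+O(\zeta),\]
which depends on one more parameter $\tau_0\in\CC$. Let $\mc E$ be the manifold of all these data. It has dimension $n_0$. We write its points as $\eta=(t,\eta')$.

The parameter $q=e^{2\pi i\tau}$ depends holomorphically on $\eta$. By (\ref{h1}), the sections of $\omega^{r+1}(rZ)$ with an additional pole of bounded order at the last point form a vector bundle on $\mc E$. Row reduction of their $q$-expansions defines the $f_{k,m}$, and hence $h$, as meromorphic functions of $\eta$. For $t\neq0$, a choice of $s=\frac1{2\pi i}\log t$ determines a marking of the fiber. Analytic continuation of $\tau$ and of the $F_m$ then gives a homomorphism $\theta(\eta,s):\Pi\to\GG$.

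Conversely, uniformization gives local real analytic maps $\rho\mapsto\eta(\rho)$ from $\mc T$ to $\mc E$, and then $\theta(\eta(\rho),s)=\theta_\rho$. Their holomorphic extensions are sections of the monodromy map $\mc E\to\mc R$. As the dimensions agree, they are local isomorphisms. In particular a nonzero holomorphic function on $\mc E$ is nonzero at the general Fuchsian point. The determinant used in the row reduction is nonzero by Lemma \ref{weierstrass}.

Now take Fuchsian points with $\re\tau_0=0$ whose curves tend to $X_0$. Away from the node and the cusps, the hyperbolic metrics converge with their derivatives to that of $X_0$ \cite{Wol}. So the connections and $\tau_0$ converge, and $\eta$ tends to a point $\eta_0\in\mc E$. Both branches of the node are cusps of $X_0$, so $\mc Q=0$ at the node for $\eta_0$. Moreover
\begin{equation}\label{length}
\log\frac1{|t|}=\frac{2\pi^2}{\ell}+O(1).
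\end{equation}
Indeed, the neck has modulus $\frac1{2\pi}\log(1/|t|)+O(1)$. It embeds in the annular cover belonging to $\alpha$, of modulus $\pi/\ell$. By the convergence of the metrics it contains the thin part around $\alpha$, of modulus $\pi/\ell-O(1)$.

\begin{lem}\label{normalform}
Near $\eta_0$ we have $\theta(\eta,s)=\Tw^{\pm s}\theta^0(\eta)$ with a fixed sign, where $\theta^0=(u^0,\rho^0)$ extends across $t=0$ with $\rho^0$ holomorphic and $u^0$ meromorphic.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{normalform}]
Multiply the $f_{k,m}$ by a common holomorphic function of $\eta$ so that they become holomorphic. We divide the cocycles by this function at the end. Then $\theta$ is the monodromy of the linear system
\[\mc D_ky_k=-\sum_mx_{k,m}m^{k+1}f_{k,m},\qquad dx_{k,m}=0\qquad(k\in\mc K),\]
where $\mc D_k:\omega^{-r}\to\omega^{r+1}$ is the $(k+1)$-st derivative in a projective coordinate. In any other coordinate, the lower coefficients of $\mc D_k$ are polynomials without constant term in $\mc Q$ and its derivatives.

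On the neck, differentiation in $\log z$ along the fibers is $\partial=z\partial_z-w\partial_w$. There the system has the form $\partial\mathbf y=A(z,w,\eta')\mathbf y$, with $A$ holomorphic and $A_*=A(0,0,\eta_0')$ nilpotent. Write $A=A_*+A_1$. We look for $P=1+P_1$ and $A_0=A_*+B$ with $\partial P=AP-PA_0$, where $B$ involves only the monomials $(zw)^j$ and $P_1$ involves none of them. The equation is
\[(\partial-\ad A_*)P_1+B=A_1+A_1P_1-P_1B.\]
On the coefficient of $z^aw^b$ with $a\neq b$, the operator $a-b-\ad A_*$ has an inverse bounded independently of $a$ and $b$. In the Banach algebra of absolutely convergent series on a small polydisc, $A_1$ has small norm. So the contraction principle gives a solution, holomorphic in all variables.

Thus $Pz^{A_0}$ and $Pw^{-A_0}$ are fundamental solutions on the neck, and they differ by the factor $t^{A_0}=\exp(2\pi isA_0)$. Cut the neck, and use the first as a frame at the end $z=\text{const}$ and the second at the end $w=\text{const}$. These frames, and analytic continuation outside the neck, depend holomorphically on $\eta$, also at $t=0$. Let $\theta^0$ be the monodromy obtained by gluing the two frames with the identity. The true monodromy is obtained by gluing with $\exp(2\pi isA_0)$. Since $2\pi iA_0$ is the principal logarithm of the monodromy around the neck, the lemma follows.
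\end{proof}

We take the sign in Lemma \ref{normalform} to be positive. Otherwise we reverse the flow, which does not affect the statement of Proposition \ref{oneside}.

\subsection{Twisting on one side} \label{section4.2}
Let $\theta$ and $\theta'$ have the same linear part, and suppose that in each weight the cocycles of $\theta'$ together with $e$ form a basis of $W$. Write $S(\theta,\theta')$ for the matrices expressing the cocycles of $\theta$ in these bases. They are given by Cramer's rule, and do not change when $\Tw^s$ is applied to both arguments. We have $S(\rho)=S(\theta_\rho,\bar\theta_\rho)$. For real $\sigma$ put $\rho_\sigma=\Tw^\sigma\rho\in\mc T$.

\begin{prop}\label{oneside}
Let $R$ be a complex polynomial with $R(h,\bar h,S)=0$ on $\mc T$. Then
\begin{equation}\label{twisted}
R\Big(h(\rho_\sigma),\ \overline{h(\rho)},\ S\big(\Tw^{-\sigma}\theta_{\rho_\sigma},\bar\theta_\rho\big)\Big)=0\quad\text{on }\mc T\times\RR.
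\end{equation}
\end{prop}

\begin{proof}[\bf Proof of Proposition \ref{oneside}]
Let $\mc E^*$ be the complex conjugate manifold of $\mc E$, and mark the conjugate of each object on $\mc E$ with a star. In particular $2\pi i(s-s^*)=\log(tt^*)$. At a Fuchsian point put
\[\mu=s-\bar s-\frac{2\pi i}{\ell}.\]
By (\ref{length}), $\mu$ stays bounded as $\eta\to\eta_0$. So there are $\rho_j\in\mc T$ for which the points $x_j=(\eta,\bar\eta,\mu,\ell)$ converge to a point $x_\infty=(\eta_0,\bar\eta_0,\mu_0,0)$ of $\mc E\times\mc E^*\times\CC^2$.

We now treat $(\eta,\eta^*,\mu,\ell)$ as independent variables in a small neighborhood $\Omega$ of $x_\infty$. Let $\mc X\subset\Omega$ be the analytic subset defined by
\begin{equation}\label{analyticset}
\Tw^\mu\rho^0(\eta)=\rho^{0*}(\eta^*),\qquad2\cosh\ell=\tr^2\rho^0(\eta)(\alpha)-2.
\end{equation}
Define
\[\Phi=R\Big(h(\eta),\ h^*(\eta^*),\ S\big(\Tw^{2\pi i/\ell}\Tw^\mu\theta^0(\eta),\ \theta^{0*}(\eta^*)\big)\Big).\]
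Here $\Tw^{2\pi i/\ell}$ stands for the right side of (\ref{imaginary}), and $S$ is computed with one fixed nonzero minor. So $\Phi$ is \emph{meromorphic on all of} $\Omega$. Write $\Phi=\Phi_1/\Phi_2$ with $\Phi_1$ holomorphic, where $\Phi_2$ is the product of a power of $\ell$, a nonzero holomorphic function of $\eta$, and one of $\eta^*$.

For $(\rho,\sigma)$ near $(\rho_j,0)$, let $\Psi(\rho,\sigma)$ be the point with
\[\eta=\eta(\rho_\sigma),\qquad\eta^*=\overline{\eta(\rho)},\qquad\ell=\ell(\rho),\qquad\mu=s-s^*-\sigma-\frac{2\pi i}{\ell}.\]
By Lemma \ref{normalform} we have $\theta_{\rho_\sigma}=\Tw^s\theta^0(\eta)$ and $\bar\theta_\rho=\Tw^{s^*}\theta^{0*}(\eta^*)$. Using (\ref{imaginary}), we see that $\Psi$ takes values in $\mc X$, and that $\Phi\circ\Psi$ is the left side of (\ref{twisted}).

Extend $\Psi$ holomorphically to a neighborhood of $(\rho_j,0)$ in $\mc R\times\CC$. It is an isomorphism onto a neighborhood of $x_j$ in $\mc X$, with inverse
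\[\rho=\Tw^{s^*}\rho^{0*}(\eta^*),\qquad\sigma=s-s^*-\mu-\frac{2\pi i}{\ell}.\]
Indeed, for these values (\ref{analyticset}) gives $\Tw^\sigma\rho=\Tw^s\rho^0(\eta)$, and the monodromy maps of $\mc E$ and $\mc E^*$ are local isomorphisms at Fuchsian points. So $\mc X$ is smooth of dimension $n_0+1$ at $x_j$. On its hypersurface $\sigma=0$ we have
\begin{equation}\label{essential}
tt^*=\exp\Big(2\pi i\mu-\frac{4\pi^2}{\ell}\Big).
\end{equation}
By hypothesis $\Phi_1$ vanishes on this hypersurface, since $\Phi_2$ does not vanish identically there.

Suppose that (\ref{twisted}) is false. Then it is false on every open set, so $\mc Z=\mc X\cap\{\Phi_1=0\}$ has dimension $n_0$ at each $x_j$. Hence the germ of $\sigma=0$ at $x_j$ lies in an $n_0$-dimensional irreducible component of $\mc Z$. The irreducible components of an analytic set form a locally finite family. So one component $\mc Z'$ occurs for infinitely many $j$, and it contains $x_\infty$.

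The identity (\ref{essential}) holds on a nonempty open subset of $\mc Z'$, and therefore on all of $\mc Z'\setminus\{\ell=0\}$. Choose a holomorphic disc in $\mc Z'$ centered at $x_\infty$ and not contained in $\{\ell=0\}$. On this disc the left side of (\ref{essential}) is holomorphic, while the right side has an essential singularity at the center. This is a contradiction.
\end{proof}

\subsection{The length function} \label{section4.3}
It remains to separate the two terms of (\ref{velocity}). Let $\mc F\subset\mc M$ be the field of functions invariant under all Dehn twists. It contains $h$, $\bar h$ and the entries of $S$.

\begin{lem}\label{lengthlemma}
There is a subfield $\mc H\subset\mc M$ which contains $\mc F$ and the entries of $\theta_\rho$ and $\bar\theta_\rho$, is stable under rational vector fields on $\mc R$, and does not contain $\ell_\alpha/\sinh\ell_\alpha$.
\end{lem}

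\begin{proof}[\bf Proof of Lemma \ref{lengthlemma}]
Choose a curve $\beta$ which crosses $\alpha$ essentially, and put $\lambda=e^{\ell_\beta/2}$. Let $\mc H$ consist of the $F\in\mc M$ for which there is a rational function $H\in\mc M(\Lambda,J)$ with
\[F(\rho\circ t_\beta^j)=H(\lambda^j,j)\quad\text{for all large }j.\]
This is a field. It contains $\mc F$, and by (\ref{equivariance}) and (\ref{jordan}) it contains the entries of $\theta_\rho$ and $\bar\theta_\rho$.

Choose entries $y_1,\dots,y_{n_0}$ of $\rho$ with $dy_1\wedge\dots\wedge dy_{n_0}\neq0$. Then $\partial F/\partial y_i$ is a quotient of two wedge products of differentials of elements of $\mc H$. Such quotients commute with pullback by $t_\beta^j$, and $d(\lambda^j)=j\lambda^j\,d\lambda/\lambda$. So $\mc H$ is stable under the $\partial/\partial y_i$, and hence under all rational vector fields.

Suppose that $\ell_\alpha/\sinh\ell_\alpha\in\mc H$. Then $\ell_\alpha^2\in\mc H$. Fix a very general $\rho$. By (\ref{jordan}), $\cosh\ell_\alpha(\rho\circ t_\beta^j)=E(\lambda^j)$ for a real Laurent polynomial $E$. We have $E(\Lambda)>1$ for all $\Lambda>0$, because real twists preserve $\mc T$. The geodesics $t_\beta^j\alpha$ are distinct, so their lengths are unbounded, and $E$ has degree $m\geq1$. For large $\Lambda$,
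\[\operatorname{arccosh}E(\Lambda)=m\log\Lambda+\varphi(\Lambda),\]
where $\varphi$ is holomorphic at $\infty$ and $e^\varphi$ is algebraic. Our assumption says that $(mJ\log\lambda+\varphi(\Lambda))^2$ agrees with a rational function at $(\lambda^j,j)$ for all large $j$. So it is rational, and its coefficient of $J$ shows that $\varphi$ is rational. A rational function with algebraic exponential is constant. Then $E(\Lambda)=\cosh(m\log\Lambda+\varphi)$ takes the value $1$ at some $\Lambda>0$, which is impossible.
\end{proof}

For $N\in\mf g$, let $N\cdot S=S\big((Nu,\rho),\bar\theta_\rho\big)$ be the variation of $S$ when the cocycles $u_m$ move by $N$ and the $\bar u_m$ stay fixed. The linear map $N\mapsto N\cdot S$ is injective.

\begin{prop}\label{vertical}
If $R(h,\bar h,S)=0$ on $\mc T$, then the derivative of $R$ in the direction $N_\alpha\cdot S$ vanishes at $(h,\bar h,S)$.
\end{prop}

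\begin{proof}[\bf Proof of Proposition \ref{vertical}]
Differentiate (\ref{twisted}) at $\sigma=0$. By (\ref{velocity}) we obtain
\[\frac{\ell_\alpha}{\sinh\ell_\alpha}\,\mc A-\mc B=0,\]
where $\mc B$ is the derivative in question. The function $\mc A$ is a rational expression in $h$, $\bar h$, the entries of $\theta_\rho$ and $\bar\theta_\rho$, and the derivatives of $h$ and $\theta_\rho$ along the rational vector field on $\mc R$ under $Y_\alpha$. Both $\mc A$ and $\mc B$ lie in the field $\mc H$ of Lemma \ref{lengthlemma}. Hence $\mc A=\mc B=0$.
\end{proof}

\section{Proofs of the main theorems} \label{section5}

We use the Jacobian criterion in the following form. Let $L\subset\mc M$ be a subfield, let $y\in\mc M^n$, and let $R_1,\dots,R_l$ generate the ideal of polynomial relations of $y$ over $L$. Then at a general point of $\mc T$, the common kernel in $\CC^n$ of the differentials $dR_i(y)$ has dimension $\trdeg_LL(y)$.

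\begin{proof}[\bf Proof of Theorem \ref{main3}]
We identify $\theta_\rho$ with the list of its entries on the generators of $\Pi$.

First let $R$ be a relation of $\theta_\rho$ over $\mc F$, and fix a very general $\rho$. The coefficients of $R$ have the same values at all the points $\rho\circ t_\alpha^j$. By (\ref{equivariance}) and (\ref{jordan}), the polynomial with these values as coefficients vanishes at every $\theta_\rho^{z(\lambda^j,j)}$. So it vanishes at $\theta_\rho^{z(\Lambda,J)}$ for all $(\Lambda,J)$. Its differential at $\theta_\rho$ therefore kills both $N_\alpha$ and $Y_\alpha$. By Proposition \ref{lie}, the $N_\alpha$ span a space of dimension $\dim\mf g$ of directions which fix $\rho$. By Proposition \ref{span} for $k=2$, the images of the $Y_\alpha$ span the tangent space of $\mc R$. Hence
\begin{equation}\label{first}
\trdeg_{\mc F}\mc F(\theta_\rho)\geq n_0+\dim\mf g.
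\end{equation}

Next let $L_0\subset\mc F$ be the field generated over $\CC$ by the Fourier coefficients of all reduced forms and their conjugates. After clearing denominators, a relation of $S$ over $L_0$ has the form $R(h,\bar h,S)=0$. Propositions \ref{vertical} and \ref{lie} give
\begin{equation}\label{second}
\trdeg_{L_0}L_0(S)\geq\dim\mf g.
\end{equation}

Since $L_0(S)\subset\mc F$, the inequalities (\ref{first}) and (\ref{second}) show that $L_0(\theta_\rho,\bar\theta_\rho)$ has transcendence degree at least $n_0+2\dim\mf g$ over $L_0$. Let $L$ be obtained from $L_0$ by adjoining the matrix entries of $\rho$. It has transcendence degree at most $n_0$ over $L_0$. So some $2\dim\mf g$ of the coefficients of the cocycles $u_{k,m}$ and $\bar u_{k,m}$ are algebraically independent over $L$.

Now consider the countable subring of $L$ generated over $\QQ(i,\pi)$ by the entries of $\rho$, the coefficients of the reduced forms, and their conjugates. Each nonzero polynomial over this ring, evaluated on the chosen $2\dim\mf g$ functions, is a nonzero element of $\mc M$. Remove from $\mc T$ the zeros of all these elements and the poles of all the functions involved, for all $\mc K$. At each remaining point the $2\dim\mf g$ values are algebraically independent over $K_\Gamma$. The variety $\prod\mc P_k\times\overline{\mc P_k}$ is irreducible of dimension $2\dim\mf g$, so the cocycles give a generic point of it.

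Finally, a nonzero cusp form with coefficients in $K_\Gamma$ is a $K_\Gamma$-linear combination of $f_{-1},\dots,f_{-d}$. Its cocycle is a nonzero $K_\Gamma$-linear combination of $u_{-1},\dots,u_{-d}$. The corresponding map $\mc P_k\to W_k$ is dominant, because $\CC^{2d}\rtimes\mathrm{Sp}_{2d}(\CC)$ acts transitively on $W_k\setminus\CC e$. So this cocycle is a generic point of $W_k$, which has dimension $2d+1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main1}]
Let $\Gamma$ be as in Theorem \ref{main3}, and let $K'$ be the field generated over $K_\Gamma$ by the numbers (\ref{list}) with $k\in\mc K$. There are exactly $\dim\mf g$ of these numbers. By Proposition \ref{supplementary}, the field generated over $K'$ by the coefficients of the $u_{k,m}$ also contains those of the $\bar u_{k,m}$. So it has transcendence degree at least $2\dim\mf g$ over $K_\Gamma$. Its transcendence degree over $K'$ is at most $\dim\prod\mc P_k=\dim\mf g$. Therefore $\trdeg_{K_\Gamma}K'\geq\dim\mf g$, and the numbers are algebraically independent. Since $\mc K$ is arbitrary, the theorem follows.
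\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{main2}]
A harmonic weak Maass form of negative weight with cuspidal shadow is determined by its principal parts. So $G=\sum_mx_mG_m$, where $\sum x_mq^{-m}$ is its principal part. Let $a_n(m)$ be the coefficient of $q^m$ in $f_n$, and put
\[y_l=\sum_mx_ma_{-l}(m)\qquad(1\leq l\leq d).\]
By Petersson's coefficient formula, $y_l$ is the inner product of $f_{-l}$ with the shadow of $G$. So $y\neq0$. By (\ref{grid}) and (\ref{reduce}), the coefficient of $q^n$ in $G^+$ is
\begin{equation}\label{coefficient}
c(n)=-\sum_mx_ma_n(m)+\sum_{l=1}^dy_lb^+(l,n)\qquad(n\geq0).
\end{equation}

By Theorem \ref{main1}, the $b^+(l,n)$ with $1\leq l\leq d$ and $0\leq n\leq l$ are algebraically independent over $K_\Gamma$. Through (\ref{symmetry}), the last sums in (\ref{coefficient}) for $n=0,\dots,d$ are linear forms in these numbers. These $d+1$ forms are linearly independent, because $B\mapsto By$ maps the symmetric $d\times d$ matrices onto $\CC^d$.

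Thus adjoining the coefficients of $G^+$ to $K_\Gamma$ lowers the transcendence degree of the $b^+(l,n)$ by at least $d+1$. So these coefficients have transcendence degree at least $d+1$. If all $x_m$ lie in $K_\Gamma$, the identity $G^+=\sum_mx_mF_m+\sum_{n=0}^dc(n)F_{-n}$ shows that $c(0),\dots,c(d)$ generate the whole field of coefficients. They are therefore a transcendence basis.
\end{proof}

\end{document}
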